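\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lead}{\mathbb{M}}
\newcommand{\BBar}{\mathrm{Bar}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\Sh}{R\langle S_1,\ldots,S_n\rangle}

\title{Bar cohomology of links through finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman, Gadish, Koytcheff, Sinha and Walter showed that the degree-zero bar cohomology of a link complement determines a canonical subalgebra of the shuffle algebra, and that over a principal ideal domain it is a Hopf algebra. We give a short, self-contained proof, for all Noetherian coefficient rings and all codimension-two links in homology spheres. We solve the bar cocycle equation by hand: its solutions are the iterated differences of polynomial functions on the link group. Neither $E_\infty$-structures nor spectral sequences are needed. The same calculation gives the comparison with Milnor's invariants, without Massey products.
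\end{abstract}

\keywords{link group, bar construction, polynomial function, shuffle product, Milnor invariants}

\maketitle
\tableofcontents

\section{Introduction}

Milnor extracted his higher linking numbers from the nilpotent quotients of a link group \cite{Mi}. They were later recast in terms of the link complement, as Massey products by Turaev \cite{Tu} and Porter \cite{Po} and as iterated integrals by Hain \cite{Ha}. Recently Friedman, Gadish, Koytcheff, Sinha and Walter \cite{FGKSW} took all of the degree-zero bar cohomology of the complement as an invariant. They showed that its leading terms distinguish links which Milnor's numbers do not.

In this paper we reprove their main theorem, stated below as Theorem~\ref{T:leading}, together with the three companion results of their introduction. The proof rests on the identity
\begin{equation}\label{eq:basic}
\bar g\,\bar h=\overline{gh}-\bar g-\bar h,\qquad\text{where }\bar g:=g-1,
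\end{equation}
which holds in any group ring. Once all singular simplices are based, the equation for a bar cocycle has exactly this shape. A cocycle is therefore the list of iterated differences of one function on the fundamental group. Functions can be multiplied, and the Leibniz rule for differences turns this multiplication into the shuffle product.

\subsection{Bar cohomology as a link invariant}

Let $R$ be a commutative Noetherian ring. Let $M$ be an $R$-oriented $R$-homology $d$-sphere, with $d\geq3$.\footnote{For $d=2$ the meridians satisfy a relation, so there is no marking of rank $n$. They still span $H_1$, which is all we use to construct $i_L$ and prove its invariance and its algebraic properties.} Let $N$ be a closed $R$-oriented $(d-2)$-manifold with $n$ ordered components.

\begin{definition}
A {\bf link} is a smooth or locally flat embedding $L:N\into M$. Links $L$ and $L'$ are {\bf isomorphic} if $L'=\varphi\circ L$ for an orientation-preserving homeomorphism $\varphi$ of $M$. A {\bf marking} of a Hopf algebra is an ordered basis of its primitive elements.
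\end{definition}

By Alexander duality, $M\setminus L$ is path-connected and the classes of the oriented meridians form a basis of $H_1(M\setminus L;R)\cong H^{d-2}(N;R)=R^n$. Link isomorphisms preserve this basis. We write $S_1,\ldots,S_n$ for the dual basis of $H^1(M\setminus L;R)$. The bar cohomology $H^0_{\BBar}(M\setminus L;R)$ of the singular cochains, and its weight filtration, are recalled in Section~\ref{S:bar}.

\begin{theorem}[The marked Hopf algebra; {\cite[Theorem 1.4]{FGKSW}}]\label{T:hopf}
Suppose $R$ is a principal ideal domain. For every link $L$ and every basepoint in its complement, $H^0_{\BBar}(M\setminus L;R)$ is a connected, commutative, conilpotent Hopf algebra, with coproduct induced by deconcatenation and with marking $S_1,\ldots,S_n$. Isomorphic links have isomorphic marked Hopf algebras.
\end{theorem}

\subsection{The leading-term invariant}

Passing to the associated graded replaces an isomorphism class by a submodule of a fixed algebra.

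\begin{definition}
The {\bf shuffle algebra} $\Sh$ is the free $R$-module on the symbols $S_J=[S_{j_1}|\cdots|S_{j_p}]$, one for each word $J=j_1\cdots j_p$ in $\{1,\ldots,n\}$, graded by the length $|J|$. Its product $S_J*S_K$ is the sum over all shuffles of $J$ with $K$, and its coproduct is $\Delta S_J=\sum_{J=J'J''}S_{J'}\otimes S_{J''}$.
\end{definition}

\begin{theorem}[Leading terms; {\cite[Theorem 1.6]{FGKSW}}]\label{T:leading}
Let $R$ be any commutative Noetherian ring. For every link $L$ and every basepoint in its complement, $H^0_{\BBar}(M\setminus L;R)$ is naturally a commutative algebra, filtered by weight. Write $\Lead(L)$ for its associated graded. Taking the top-weight term of a cocycle defines a natural embedding of graded algebras
\[
i_L:\Lead(L)\into\Sh .
\]
The image does not depend on the basepoint, and isomorphic links have the same image. If $R$ is a principal ideal domain, then $\Lead(L)$ is a Hopf algebra and $i_L$ is a map of Hopf algebras.
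\end{theorem}

Both theorems are proved in Section~\ref{S:leading}. We identify $\Lead(L)$ with its image.

\subsubsection{The link group}
Let $I$ denote the augmentation ideal of a group ring $R[G]$, and put $\gr R[G]=\bigoplus_p I^p/I^{p+1}$.

\begin{proposition}[{\cite[Proposition 1.8]{FGKSW}}]\label{P:groupring}
Let $R$ be a field, and let $L_0,L_1$ be $n$-component links with groups $G_0,G_1$. Then $\Lead(L_0)=\Lead(L_1)$ if and only if some isomorphism of graded Hopf algebras $\gr R[G_0]\cong\gr R[G_1]$ matches the classes of corresponding meridians.
\end{proposition}

The proof is at the end of Section~\ref{S:leading}.

\subsubsection{Milnor's invariants}
Let $R=\Z/\Lambda\Z$, where $\Lambda=0$ is allowed. Call a link in $S^3$ {\bf $p$-trivial} if all its Milnor invariants with at most $p$ indices vanish in $R$. Those with $p+1$ indices are then well-defined elements of $R$.

\begin{theorem}[Milnor invariants up to units; {\cite[Theorem 1.10]{FGKSW}}]\label{T:milnor}
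Let $L_0,L_1$ be $n$-component links in $S^3$ with $\Lead(L_0)=\Lead(L_1)$ over $R=\Z/\Lambda\Z$. For every $p$, the link $L_0$ is $p$-trivial if and only if $L_1$ is. If both are, and $\Lambda\neq0$, then $\bar\mu_K(L_0)$ and $\bar\mu_K(L_1)$ differ by a unit of $R$ for each word $K$ of length $p+1$.
\end{theorem}

This is proved in Section~\ref{S:milnor}.

\subsection{Earlier work and other perspectives}

The proof in \cite{FGKSW} obtains the product from Fresse's $E_\infty$-Hopf structure on the bar construction of a cofibrant replacement of the cochains. It then uses flatness theorems, the weight and K\"unneth spectral sequences, and a uniqueness theorem for the shuffle product. The comparison with Milnor's invariants goes through theorems of May, Porter and Turaev on Massey products. We use none of these. Apart from Alexander duality, the only topological theorem quoted for Theorems~\ref{T:hopf} and~\ref{T:leading} is Eilenberg's theorem on based simplices.

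The idea that bar cohomology consists of functions on the fundamental group is not new. Over the reals it is due to Chen \cite{Ch}. The closest result is that of Gadish \cite[Theorem 1.3]{Ga}, who uses his theory of letter-braiding to identify $H^0_{\BBar}$ with Passi's polynomial functions \cite{Pa}, for finitely generated groups and over a principal ideal domain. This viewpoint is described in \cite[Section 1.3]{FGKSW} and is used there to prove Proposition~\ref{P:groupring}, but not the main theorem. Our contribution is a direct proof of the identification over every Noetherian ring (Proposition~\ref{P:functions}), and the derivation of the theorems above from it.

The ingredients also have precedents. Our cocycle equation is dual to the relation which presents the group ring as the zeroth homology of the cobar construction; see Hess--Tonks \cite{HT} and Rivera--Zeinalian \cite{RZ}, and Stallings \cite{St} for the connection with powers of $I$. The Leibniz rule \eqref{eq:leibniz} is the infiltration formula of Chen--Fox--Lyndon \cite{CFL}. Looijenga \cite{Lo} describes the truncated group rings and their Hopf structure in a different homological model. P\'al and Quick \cite{PQ} identify the degree-zero bar cohomology of a pro-$p$ group with its Hopf algebra of continuous $\mathbb F_p$-valued functions.

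\subsection{Conventions}

Tensor products are over $R$, and $R^T$ is the module of all functions from a set $T$ to $R$. A function on a group $G$ is always extended linearly to $R[G]$. We use the standard isomorphism $I/I^2\cong H_1(G;R)$, which sends $\bar g$ to the class of $g$. We work with singular cochains, the model in which the theorems are stated. The calculations with geometric cochains in \cite{FGKSW} are not treated here.

\section{Hopf algebraic invariants via polynomial functions}

We first identify bar cohomology with a module of functions, and then read off its algebraic structure.

\subsection{Bar cohomology}\label{S:bar}

\begin{definition}
Let $A$ be an augmented differential graded algebra with augmentation ideal $\bar A$. Its {\bf bar construction} is $\BBar(A)=\bigoplus_{p\geq0}\bar A^{\otimes p}$. A tensor $[a_1|\cdots|a_p]$ has {\bf weight} $p$ and degree $e_p$, where $e_i=\sum_{j\leq i}(|a_j|-1)$. The differential is
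\[
d[a_1|\cdots|a_p]=\sum_{i=1}^p(-1)^{e_{i-1}}[a_1|\cdots|da_i|\cdots|a_p]+\sum_{i=1}^{p-1}(-1)^{e_i}[a_1|\cdots|a_ia_{i+1}|\cdots|a_p],
\]
and the coproduct is deconcatenation. The tensors of weight at most $p$ form a subcomplex $F_p$, and the images of the groups $H^0(F_p)$ give the {\bf weight filtration} of $H^0(\BBar(A))$. For a pointed space $X$, set $H^0_{\BBar}(X;R)=H^0(\BBar(C^*(X;R)))$, with the augmentation given by the basepoint.
\end{definition}

\begin{definition}
For a group $G$, let $P_p=P_p(G)$ be the module of functions $G\to R$ that vanish on $I^{p+1}$. The elements of $P=P(G)=\bigcup_pP_p$ are the {\bf polynomial functions}. Thus $P_{-1}=0$, and $P_0=R$ consists of the constants.
\end{definition}

The products $\bar g_1\cdots\bar g_{p+1}$ span $I^{p+1}$. So $f$ lies in $P_p$ exactly when its $(p+1)$-st {\bf difference} $f(\bar g_1\cdots\bar g_{p+1})$ vanishes identically.

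\begin{proposition}[Cocycles are iterated differences]\label{P:functions}
Let $X$ be a pointed path-connected space with fundamental group $G$, and suppose that $H_1(X;R)$ is finitely generated. There is an isomorphism $P(G)\cong H^0_{\BBar}(X;R)$, natural in pointed maps, under which $P_p$ is the $p$-th stage of the weight filtration. On based loops, the cocycle $u(f)$ corresponding to $f$ has weight-$k$ component
\begin{equation}\label{eq:differences}
u_k(g_1,\ldots,g_k)=f(\bar g_1\cdots\bar g_k).
\end{equation}
\end{proposition}

Two standard lemmas give a meaning to this formula. Call a singular simplex {\bf based} if all its vertices map to the basepoint. From now on $A$ denotes the algebra of cochains on the based simplices of $X$. Then $A^0=R$, and $A^1=R^\Omega$, where $\Omega$ is the set of based loops.

\begin{lemma}[Based simplices suffice]\label{L:based}
Restriction $C^*(X;R)\to A$ induces a natural isomorphism $H^0_{\BBar}(X;R)\cong H^0(\BBar(A))$, which identifies the weight filtrations.
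\end{lemma}

\begin{proof}
Eilenberg's theorem says that, for path-connected $X$, the inclusion of the based chains in all singular chains is a chain homotopy equivalence \cite{Ei}, \cite[Section 7.4]{Sp}. So restriction is a homotopy equivalence. The same then holds for its direct summand between the augmentation ideals, and for the tensor powers of that summand. These are the maps induced on the quotients $F_p/F_{p-1}$. By the five lemma, restriction is a quasi-isomorphism on each $F_p$, and hence on their union.
\end{proof}

The next lemma is the only place where we need $R$ to be Noetherian; compare \cite{Go}.

\begin{lemma}[Tensors are determined by their values]\label{L:values}
For any sets $T_1,\ldots,T_k$, the evaluation map $R^{T_1}\otimes\cdots\otimes R^{T_k}\to R^{T_1\times\cdots\times T_k}$ is injective.
\end{lemma}

\begin{proof}
By induction on $k$, it is enough to show that $E\otimes R^T\to E^T$ is injective for every module $E$. Suppose that $\sum_{i=1}^r e_i\otimes b_i$ maps to zero. The vectors $(b_1(t),\ldots,b_r(t))$, for $t\in T$, span a submodule of $R^r$. It is generated by those coming from finitely many points $t_1,\ldots,t_s$. Hence there are functions $c_j\in R^T$ with $b_i=\sum_jb_i(t_j)c_j$ for all $i$, and
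\[
\sum_ie_i\otimes b_i=\sum_j\Big(\sum_ib_i(t_j)e_i\Big)\otimes c_j=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:functions}]
We work in $\BBar(A)$, as Lemma~\ref{L:based} allows. This complex vanishes in negative degrees, so its $H^0$ is the module of cocycles $u=(u_0,u_1,\ldots)$ in $\bigoplus_k(A^1)^{\otimes k}$. By Lemma~\ref{L:values} we may regard $u_k$ as a function of $k$ loops. By the same lemma, $du=0$ if and only if $du$ vanishes on every tuple made up of loops and one based $2$-simplex $\sigma$.

Let $\alpha,\beta,\gamma$ be the edges $01$, $12$, $02$ of $\sigma$. For $a,b\in A^1$ we have
\[
(da)(\sigma)=a(\alpha)+a(\beta)-a(\gamma),\qquad(ab)(\sigma)=a(\alpha)b(\beta).
\]
Three loops are the edges of such a simplex exactly when $\gamma\simeq\alpha\beta$. Therefore $u$ is a cocycle if and only if
\begin{equation}\label{eq:cocycle}
u_{k+1}(\ldots,\alpha,\beta,\ldots)=u_k(\ldots,\gamma,\ldots)-u_k(\ldots,\alpha,\ldots)-u_k(\ldots,\beta,\ldots)
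\end{equation}
for every $k\geq1$, in every position, whenever $\gamma\simeq\alpha\beta$.

Suppose that $u$ is a cocycle. Only one term of \eqref{eq:cocycle} involves $\gamma$, and $\gamma$ may be replaced by any homotopic loop. So each $u_k$ is a function on $G^k$. Taking every argument to be $1$ gives $u_{k+1}(1,\ldots,1)=-u_k(1,\ldots,1)$. Since $u_k=0$ for large $k$, this forces $u_1(1)=0$. Define
\[
f(g)=u_0+u_1(g).
\]
Then \eqref{eq:differences} holds for $k=0$ and $k=1$. It follows for all $k$ by induction, on comparing \eqref{eq:cocycle} with \eqref{eq:basic}. In particular $f$ determines $u$, and $u$ has weight at most $p$ if and only if $f\in P_p$. The map $u\mapsto f$ is visibly linear and natural.

Conversely, let $f\in P_p$. The functions defined by \eqref{eq:differences} satisfy \eqref{eq:cocycle}, again by \eqref{eq:basic}, and they vanish for $k>p$. It remains to see that they are tensors. Each $I^k/I^{k+1}$ is a quotient of $H_1(X;R)^{\otimes k}$, so $R[G]/I^{p+1}$ is spanned by finitely many elements $y_1,\ldots,y_s$. For each loop $\omega$, choose scalars $c_j(\omega)$ with $\bar\omega\equiv\sum_jc_j(\omega)y_j$ modulo $I^{p+1}$. Since $f$ kills this two-sided ideal, $u_k$ is the tensor
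\[
\sum_{j_1,\ldots,j_k}f(y_{j_1}\cdots y_{j_k})\,[c_{j_1}|\cdots|c_{j_k}].\qedhere
\]
\end{proof}

\subsection{Leading terms of polynomial functions}\label{S:leading}

What remains is algebra. Let $G$ be a group, with elements $m_1,\ldots,m_n$ whose classes span $H_1(G;R)$. For a word $J=j_1\cdots j_p$, put $x_J=\bar m_{j_1}\cdots\bar m_{j_p}$.

\begin{definition}
The {\bf leading term} of $f\in P_p$ is
\[
\lambda_p(f)=\sum_{|J|=p}f(x_J)\,S_J\in\Sh .
\]
\end{definition}

\begin{proposition}\label{P:algebra}
\leavevmode
\begin{enumerate}
\item The map $\lambda_p$ has kernel $P_{p-1}$, and depends on the $m_i$ only through their classes in $H_1(G;R)$. So these maps define an injection $\lambda:\gr P\into\Sh$.
\item Pointwise multiplication satisfies $P_pP_q\subseteq P_{p+q}$, and $\lambda$ is a map of algebras.
\item If $R$ is a principal ideal domain, then $(\Delta f)(g,h)=f(gh)$ makes $P$ a connected, conilpotent, filtered Hopf algebra with primitives $\Hom(G,R)$. Moreover, $\lambda$ is a map of Hopf algebras.
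\end{enumerate}
\end{proposition}

\begin{proof}
(1) The $\bar m_i$ span $I/I^2$. Hence the $x_J$ with $|J|=p$ span $I^p/I^{p+1}$, and their classes there depend only on the classes of the $\bar m_i$ in $I/I^2$.

(2) The ring homomorphism $R[G]\to R[G]\otimes R[G]$ given by $g\mapsto g\otimes g$ sends $\bar g$ to $\bar g\otimes1+1\otimes\bar g+\bar g\otimes\bar g$. Apply it to $\bar g_1\cdots\bar g_r$ and evaluate $f\otimes f'$. This gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
(ff')(\bar g_1\cdots\bar g_r)=\sum_{U\cup V=\{1,\ldots,r\}}f(\bar g_U)\,f'(\bar g_V),
\end{equation}
where $\bar g_U$ is the ordered product of the $\bar g_i$ with $i\in U$. If $f\in P_p$ and $f'\in P_q$, only terms with $|U|\leq p$ and $|V|\leq q$ contribute. For $r=p+q+1$ there are none, so $ff'\in P_{p+q}$. For $r=p+q$ they are the partitions with $|U|=p$ and $|V|=q$, that is, the shuffles. Taking the $g_i$ among $m_1,\ldots,m_n$ gives $\lambda_{p+q}(ff')=\lambda_p(f)*\lambda_q(f')$.

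(3) Let $f\in P_p$. The module $R[G]/I^{p+1}$ is finitely generated, so its quotient by torsion is free of finite rank, with dual $P_p$. The bilinear form $(y,z)\mapsto f(yz)$ descends to that quotient. It is therefore an element $\Delta f$ of $P_p\otimes P_p$.

Torsion-free modules are flat, so by Lemma~\ref{L:values} each $P^{\otimes k}$ embeds in the functions on $G^k$. The Hopf algebra axioms for $P$ thus reduce to the group axioms for $G$. The counit is evaluation at $1$. The antipode is composition with inversion, which preserves each $P_p$. The primitives are the homomorphisms $G\to R$. If $f(1)=0$, the iterated reduced coproduct of $f$ in $P^{\otimes k}$ is the function $f(\bar g_1\cdots\bar g_k)$, which vanishes for large $k$. So $P$ is conilpotent, and it is connected since $P_0=R$.

It remains to compare $\Delta$ with the filtration and with $\lambda$. By (1), each $P_i/P_{i-1}$ is free. We may thus write $P_i=P_{i-1}\oplus Q_i$, with $\lambda_i$ injective on $Q_i$. For $f\in P_p$, expand $\Delta f=\sum f_{ij}$ with $f_{ij}\in Q_i\otimes Q_j$. Let $r\geq p$ be least such that $f_{ij}=0$ whenever $i+j>r$. Take words $J,K$ of lengths $i,j$ with $i+j=r$. Since $Q_a$ kills $I^{a+1}$, only $f_{ij}$ can be nonzero on $x_J\otimes x_K$, and so $f_{ij}(x_J\otimes x_K)=f(x_Jx_K)$. In other words,
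\begin{equation}\label{eq:coproduct}
\sum_{i+j=r}(\lambda_i\otimes\lambda_j)(f_{ij})=\Delta\lambda_r(f).
\end{equation}
Each $\lambda_i\otimes\lambda_j$ is injective on $Q_i\otimes Q_j$, by flatness. If $r>p$, the right side of \eqref{eq:coproduct} is zero, and so are all the $f_{ij}$ with $i+j=r$. This contradicts the choice of $r$. Hence $r=p$, which says that $\Delta$ is filtered. So $\gr P$ is a Hopf algebra, and \eqref{eq:coproduct} says that $\lambda$ preserves coproducts. It clearly preserves units and counits, and therefore also antipodes.
\end{proof}

We can now specialize to links.

\begin{proof}[Proof of Theorems~\ref{T:hopf} and~\ref{T:leading}]
Let $G=\pi_1(M\setminus L)$, and let $m_1,\ldots,m_n$ be based meridians. Proposition~\ref{P:functions} identifies $H^0_{\BBar}(M\setminus L;R)$ with $P(G)$, naturally and as a filtered module. Give it the pointwise product, and set $i_L=\lambda$. Proposition~\ref{P:algebra} then supplies all the asserted algebraic structure. Over a principal ideal domain, the primitives $\Hom(G,R)=H^1(M\setminus L;R)$ have basis $S_1,\ldots,S_n$.

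We check that $i_L$ and $\Delta$ are the operations named in the theorems. We have $\bar g\equiv\sum_iS_i(g)\bar m_i$ modulo $I^2$. So for $f\in P_p$, formula \eqref{eq:differences} gives
\[
u_p=\sum_{|J|=p}f(x_J)\,[S_{j_1}|\cdots|S_{j_p}],
\]
with the $S_i$ viewed as cocycles in $A^1$. Thus $i_L$ takes a cocycle to its top-weight term, and in particular it is natural. Similarly, if $\Delta f=\sum f_1\otimes f_2$, then $f(yz)=\sum f_1(y)f_2(z)$ for all $y,z\in R[G]$. By \eqref{eq:differences} and Lemma~\ref{L:values}, the deconcatenation of $u(f)$ is then $\sum u(f_1)\otimes u(f_2)$.

Finally, $P(G)$, its marking and $\lambda$ depend only on $G$ and the homology classes of the meridians. A link isomorphism, or a path between two basepoints, induces an isomorphism of groups preserving these classes. It therefore preserves both the marked Hopf algebra and the image of $i_L$.
\end{proof}

\begin{remark}[The product is forced]
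The pointwise product agrees with the one constructed in \cite{FGKSW}, by an Eckmann--Hilton argument. Let $\star$ be any product on bar cohomology that is natural in pointed maps, has unit $1$, and satisfies
\[
\Delta(f\star f')=\sum(f_1\star f_1')\otimes(f_2\star f_2')
\]
whenever $\Delta f=\sum f_1\otimes f_2$ and $\Delta f'=\sum f'_1\otimes f'_2$. Their product has these properties, since it comes from a natural map of differential graded coalgebras.

To show that $f\star f'=ff'$, we may pull back along a loop and assume $X=S^1$. There $R[G]/I^{p+1}$ is free, so $\Delta f$ and $\Delta f'$ lie in $P\otimes P$ for every $R$. On the torus, let $h=\mathrm{pr}_1^*f\star\mathrm{pr}_2^*f'$. Write $(a,b)=(a,1)(1,b)$, and use naturality for the inclusions of the two factors:
\[
h(a,b)=\sum f_1(a)f_1'(1)\,f_2(1)f_2'(b)=f(a)f'(b).
\]
Now restrict to the diagonal.
\end{remark}

\begin{remark}[Flatness is not needed]
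For rings other than principal ideal domains, the argument in \cite[Section 2.2]{FGKSW} uses flatness of $H^*(M\setminus L;R)$. This holds for classical links, but can fail in higher dimensions. For $\mathbb{RP}^3\subset S^5$ and $R=\Z/4\Z$, Alexander duality gives $H^3\cong\Z/2\Z$. The proof above covers such cases as well.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{P:groupring}]
Let $T$ be the free associative $R$-algebra on $t_1,\ldots,t_n$, and pair its monomials $t_J$ dually with the $S_J$. Sending $t_J$ to $x_J$ defines a graded surjection $T\to\gr R[G]$. Over a field, every functional on $I^p/I^{p+1}$ extends to $R[G]/I^{p+1}$. So $\Lead(L)$ is the annihilator of the kernel of this surjection, and each of the two determines the other. Two links have the same kernel exactly when there is an isomorphism of graded algebras matching the classes $\bar m_i$. These classes are primitive generators, so such an isomorphism is one of Hopf algebras.
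\end{proof}

\section{Comparison with Milnor invariants}\label{S:milnor}

Let $L$ be an $n$-component link in $S^3$ with group $G$, and let $R=\Z/\Lambda\Z$. We recall the results from which Milnor's invariants are defined \cite[Theorems 4--6]{Mi}. Let $\Phi$ be the free group on $m_1,\ldots,m_n$, and let $\Gamma_q$ denote the lower central series. For each $q\geq2$ there is a presentation on meridians
\[
G/\Gamma_qG=\langle m_1,\ldots,m_n\mid[m_1,w_1],\ldots,[m_n,w_n],\ \Gamma_q\Phi\rangle,
\]
where $w_s$ represents the zero-framed longitude of the $s$-th component. The Magnus expansion $m_i\mapsto1+t_i$ sends $w_s$ to a series $W_s=1+\sum_J\mu_{sJ}t_J$, whose coefficients we use for $|J|<q$. (Milnor writes the index $s$ last.)

Reduce $\mu_K$ modulo the greatest common divisor of the $\mu_{K'}$, as $K'$ runs over the cyclic permutations of proper subsequences of $K$. The residue $\bar\mu_K$ is a link invariant, and is unchanged by cyclic permutations of $K$. If all letters of $K$ equal $s$, then $\mu_K=0$, because $m_s$ has exponent sum zero in $w_s$. Every link is $1$-trivial.

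The following criterion is the second part of \cite[Theorem 4.1]{FGKSW}.

\begin{proposition}\label{P:criterion}
Let $L$ be $p$-trivial, with $p\geq1$. Then $\sum_{|K|=p+1}a_KS_K$ lies in $\Lead(L)$ if and only if
\[
\sum_{|J|=p}(a_{sJ}-a_{Js})\,\mu_{sJ}=0\quad\text{in $R$, for }s=1,\ldots,n.
\]
\end{proposition}

\begin{proof}
Take $q=p+2$, and let $T$ be the free associative $R$-algebra on the $t_i$, as before. The Magnus expansion identifies $R[\Phi]/I^q$ with $T/T_{\geq q}$, and $\bar g\in I^q$ for $g\in\Gamma_q$. So Milnor's presentation gives
\[
R[G]/I^{p+2}=T/(T_{\geq p+2},\ t_sW_s-W_st_s),
\]
with $t_J$ corresponding to $x_J$. Since $L$ is $p$-trivial, the $s$-th relation is congruent modulo $T_{\geq p+2}$ to
\[
r_s=\sum_{|J|=p}\mu_{sJ}(t_st_J-t_Jt_s).
\]
This is homogeneous of degree $p+1$, so its products with the $t_i$ lie in $T_{\geq p+2}$. Hence $P_{p+1}$ consists of the functionals on $T/T_{\geq p+2}$ that kill $r_1,\ldots,r_n$. The leading term of such a functional is its restriction to degree $p+1$.
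\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:milnor}]
Let $L$ be $p$-trivial, and let $K$ be a word of length $p+1$ whose first and last letters differ. By Proposition~\ref{P:criterion} and cyclic symmetry,
\[
aS_K\in\Lead(L)\iff a\mu_K=0\ \text{ in }R.
\]
Every nonconstant word has a cyclic permutation of this kind, and $\mu_K=0$ for constant words. So $\Lead(L)$ determines the annihilator of every $\mu_K$ of length $p+1$.

Now suppose that $\Lead(L_0)=\Lead(L_1)$ and that both links are $p$-trivial. Then $\mu_K(L_0)$ and $\mu_K(L_1)$ have the same annihilator whenever $|K|=p+1$. In particular, one link is $(p+1)$-trivial if and only if the other is, and the first assertion follows by induction. If $\Lambda\neq0$, each element of $\Z/\Lambda\Z$ is a unit times its greatest common divisor with $\Lambda$. That divisor is determined by the annihilator, which proves the second assertion.
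\end{proof}

\end{document}
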